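# Moduli spaces for non-closed classes of representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. Huisgen-Zimmermann characterized the existence of moduli spaces for closed classes of $\Lambda$-modules with squarefree top. We treat arbitrary locally closed classes, with no condition on the top. Such a class has a coarse moduli space as soon as some morphism separates its isomorphism classes, and this space is then a smooth geometric quotient, in the sense that the quotient map is smooth. For squarefree tops it is locally a fine moduli space. A numerical criterion provides quasi-projective moduli spaces for direct sums of local modules. As an application, we settle Huisgen-Zimmermann's conjecture on modules with fixed radical layering. Two of its four conditions are always equivalent, and a third joins them when the conditions are imposed on all truncations of the layering. The conjecture as stated fails in two independent ways, in every characteristic.

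## 1. Introduction and terminology

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $K$, with Jacobson radical $J$. By a *class* of $d$-dimensional modules we mean the collection $\mathcal C$ of modules represented by a locally closed $\mathrm{GL}_d$-stable subvariety $W$ of the module variety $\mathbf{Mod}_d$. We ask when $\mathcal C$ has a moduli space that classifies it up to isomorphism.

The main theorem of [7] (Theorem A, sharpened in Theorem 4.4) answers this when $W$ is closed in the variety of modules with a fixed squarefree top $T$. In that case four conditions are equivalent: existence of a coarse moduli space, of a fine one, and of a geometric quotient, and absence of proper top-stable degenerations. Derksen, Huisgen-Zimmermann and Weyman [4] removed squarefreeness. They showed that the modules with given top and dimension vector that have no proper top-stable degenerations possess a projective fine moduli space.

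Both results rest on the completeness of a Grassmannian of submodules, so they do not reach classes that fail to be closed. Our first theorem needs neither closedness nor a fixed top.

**Theorem A.** *For any class $\mathcal C$, with variety $W$, the following statements are equivalent.*

1. *$\mathcal C$ has a coarse moduli space.*
2. *$W$ has a geometric quotient modulo $\mathrm{GL}_d$.*
3. *$W$ has a geometric quotient whose quotient map is smooth.*
4. *There is a morphism from $W$ to some variety whose nonempty fibres are the orbits.*

*If the modules in $\mathcal C$ have a common squarefree top, these are also equivalent to:*

5. *$\mathcal C$ has a coarse moduli space, each point of which has an open neighborhood that is a fine moduli space for the modules it classifies.*

*If the top is simple, a coarse moduli space is fine whenever it is affine, or has dimension at most $1$, or the modules have only scalar endomorphisms.*

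No normality or characteristic hypothesis is made. By (4), every subclass of a class with a coarse moduli space again has one. Some condition on the top is needed in (5), because of Brauer obstructions for stable quiver representations [11].

Condition (4) also leads to a criterion that can be checked by linear algebra.

**Theorem B.** *Let $J\supseteq I_0\supseteq\dots\supseteq I_m=0$ be ideals with $I_lJ\subseteq I_{l+1}$ for $l<m$. Let $\mathcal C$ be a class of direct sums of local modules with a common top. Suppose that*

(i) *$M/I_0M$ has no proper top-stable degenerations, for all $M\in\mathcal C$;*

(ii) *$\dim M/I_lM$ and $\dim\operatorname{End}_\Lambda(M/I_lM)$ are locally constant on $\mathcal C$, for all $l$.*

*Then $\mathcal C$ has a quasi-projective coarse moduli space.*

The classes covered by Theorem A of [7] satisfy these hypotheses with $m=0$. For $I_l=J^{l+1}$, condition (i) is automatic. Thus, over any algebra, the radical layering and the numbers $\dim\operatorname{End}_\Lambda(M/J^lM)$ divide *all* local modules into finitely many classes with quasi-projective moduli spaces. These spaces need not be projective or fine (Example 5.2).

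The principal non-closed classes consist of the modules with a fixed radical layering $\mathbb S=(\mathbb S_0,\dots,\mathbb S_L)$. Let $P$ be the projective cover of $\mathbb S_0$, and let $\mathfrak{Grass}(\mathbb S)$ be the variety of submodules $C\subseteq JP$ such that $P/C$ has layering $\mathbb S$. Conjecture 4.6 of [7] asserts that the following conditions are equivalent when $\mathbb S_0$ is squarefree.

- **(C1)** The $\operatorname{Aut}_\Lambda(P)$-orbits of $\mathfrak{Grass}(\mathbb S)$ are closed, and their dimension is constant on each irreducible component.
- **(C2)** The modules with layering $\mathbb S$ have a coarse moduli space.
- **(C3)** They have a fine moduli space.
- **(C4)** $\mathfrak{Grass}(\mathbb S)$ has a geometric quotient modulo $\operatorname{Aut}_\Lambda(P)$.

We determine all implications among them. The *truncations* of $\mathbb S$ are the sequences $(\mathbb S_0,\dots,\mathbb S_l,0,\dots,0)$ for $0\le l\le L$.

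**Theorem C.** *Let $\mathbb S$ have arbitrary top.*

(a) *We have* (C3) $\Rightarrow$ (C2) $\Leftrightarrow$ (C4) $\Rightarrow$ (C1). *Moreover,* (C1) *holds precisely when the variety of modules with layering $\mathbb S$ has a smooth morphism onto an algebraic space whose fibres are the orbits.*

(b) *Condition* (C1) *holds for all truncations of $\mathbb S$ if and only if* (C2) *does. In that case the moduli spaces are quasi-projective, and all modules with layering $\mathbb S$ are direct sums of local modules.*

(c) *Over every $K$, both* (C1) $\Rightarrow$ (C2) *and* (C2) $\Rightarrow$ (C3) *fail for suitable $\Lambda$ and $\mathbb S$ with simple top.*

In the first counterexample all endomorphism rings equal $K$ and the isomorphism relation is closed. So (4) of Theorem A cannot be replaced by these two natural conditions. The second shows that "locally fine" in (5) cannot be improved to "fine".

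Quotients by unipotent groups under constancy hypotheses on stabilizers go back to Greuel and Pfister [6], whose idea of dividing along a filtration underlies Theorem B. The theory was developed by Bérczi, Doran, Hawes and Kirwan [1], Modin [9], and Cooper and Modin [3]. Their results use a one-parameter group that grades the unipotent group and contracts the variety. Such a group is available when $\Lambda$ is graded by path lengths and the top is simple, and [3] then yields (C1) $\Rightarrow$ (C4). Our theorems use no grading.

The algebraic space of Section 2 is an instance of the standard rigidification of a stack with flat inertia [12, Tag 06QJ], and Section 3 uses the usual obstruction theory of gerbes. Example 5.1 is inspired by the Deveney–Finston example of a proper additive group action whose quotient is not a variety [5].

**Notation and terminology.** We take $\Lambda$ basic, with $J^{L+1}=0$, and write $S_i=\Lambda e_i/Je_i$. Paths are composed from right to left. A module is *local* if its top $M/JM$ is simple. Its *radical layering* is $(J^lM/J^{l+1}M)_l$. A degeneration is *top-stable* if it preserves the top. Unadorned Hom and End are taken over $\Lambda$.

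Varieties are reduced and separated, but possibly reducible. Following [8] and [7], a *family* over a variety is a vector bundle with a $\Lambda$-action. Two families are *equivalent* if their fibres are isomorphic at every point. Locally, every family in $\mathcal C$ is pulled back from the tautological family over $W$. A coarse moduli space is fine precisely when it carries a family whose fibre at each point is the module classified by that point.

We use the following known facts.

- **(F1)** A coarse moduli space for $\mathcal C$ is the same as a categorical quotient of $W$ whose fibres are the orbits [7, Criterion 2.1].
- **(F2)** Irreducible components and geometric quotients of $\mathfrak{Grass}(\mathbb S)$ correspond to those of the variety $\mathbf{Mod}(\mathbb S)\subseteq\mathbf{Mod}_d$ of modules with layering $\mathbb S$. The orbit of $C$ has dimension $\dim\operatorname{Hom}(P,P/C)-\dim\operatorname{End}(P/C)$. See [2, Proposition C] and [7, Propositions 2.5 and 2.9].
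- **(F3)** A local module $P/C$, with projective cover $P$, has no proper top-stable degenerations if and only if $C$ is stable under $\operatorname{End}(P)$ [7, Theorem 4.2].
- **(F4)** The quotient of a variety by a smooth equivalence relation is an algebraic space. An algebraic space that is separated and quasi-finite over a scheme is a scheme, and is quasi-affine over it [12, Tags 04S6, 03XX, 02LR].

## 2. The isomorphism relation

### 2.A. Bundles of homomorphisms

**Lemma 2.1.** *Let $\Delta,\Delta'$ be families over a variety $Z$.*

(a) *The function $\dim\operatorname{Hom}(\Delta_z,\Delta'_z)$ is upper semicontinuous. If it is locally constant, these spaces form a subbundle of $\operatorname{Hom}_K(\Delta,\Delta')$.*

(b) *If $\Delta,\Delta'$ are equivalent and $\dim\operatorname{End}(\Delta_z)$ is locally constant, then they are Zariski locally isomorphic.*

*Proof.* The spaces in (a) are the fibrewise kernels of a map of vector bundles. Over a reduced base, a map of constant rank has a subbundle as its kernel. For (b), extend an isomorphism at $z$ to a local section of this subbundle. The section is invertible near $z$. ∎

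Write $M_x$ for the module given by $x\in W$, and set
$$R=\{(x,y)\in W\times W\mid M_x\cong M_y\}.$$

**Proposition 2.2.** *Suppose $\dim\operatorname{End}(M_x)$ is locally constant on $W$. Then $R$ is locally closed, and with its reduced structure it is a smooth equivalence relation. Hence $Y=W/R$ is a reduced algebraic space of finite type, $\pi:W\to Y$ is smooth and surjective, and $W\times_YW=R$. The space $Y$ is separated if and only if $R$ is closed.*

*Proof.* We may assume that $\dim\operatorname{End}(M_x)=n$ is constant. The set of pairs with $\dim\operatorname{Hom}(M_x,M_y)=n$ is locally closed and contains $R$. Over this set the homomorphism spaces form a vector bundle. The invertible homomorphisms form an open subset $H$ of the total space, with image $R$. So $R$ is locally closed, and $H\to R$ is smooth and surjective.

The map $(g,x)\mapsto(x,g.x,g)$ is an isomorphism $\mathrm{GL}_d\times W\to H$. Thus the composite of $H\to R$ with the first projection $R\to W$ is smooth. Smoothness descends along the smooth surjection $H\to R$, so the first projection is smooth. By symmetry, so is the second.

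In particular $R\times_WR$ is reduced, so the axioms of an equivalence relation may be checked on points. Now apply (F4). Finally, $R\to W\times W$ is the pullback of the diagonal of $Y$ along a smooth surjection, which gives the last assertion. ∎

Every family in $\mathcal C$ has a classifying morphism to $Y$, obtained by gluing its local morphisms to $W$.

### 2.B. Separating morphisms

**Proposition 2.3.** *Let $f:W\to Z$ be a morphism of varieties whose nonempty fibres are the orbits. Then $\dim\operatorname{End}(M_x)$ is locally constant, $Y$ is a variety, and $\pi$ is a geometric quotient. The induced map $Y\to Z$ is injective and quasi-affine. In particular, $Y$ is quasi-projective if $Z$ is.*

*Proof.* Each irreducible component of $W$ is $\mathrm{GL}_d$-stable. On it, the orbit dimension $d^2-\dim\operatorname{End}(M_x)$ is lower semicontinuous. It is also upper semicontinuous, being the fibre dimension of $f$. So it is constant on each component, and therefore locally constant on $W$.

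The set $R$ underlies $W\times_ZW$, so it is closed and $Y$ is separated. Since $R$ is reduced, the two composites $R\rightrightarrows W\to Z$ agree. Thus $f$ factors through a morphism $Y\to Z$, which is injective on points and hence quasi-finite. By (F4), $Y$ is a variety, quasi-affine over $Z$.

The map $\pi$ is open and surjective, and its fibres are the orbits. By faithfully flat descent, the regular functions on an open set $V\subseteq Y$ are those functions on $\pi^{-1}(V)$ whose two pullbacks to $R$ agree. Since $R$ is reduced, these are the invariant functions. ∎

*Proof of Theorem A, (1)–(4).* The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) $\Rightarrow$ (4) follow from (F1). Propositions 2.2 and 2.3 give (4) $\Rightarrow$ (3). ∎

*Proof of Theorem C(a).* The number $\dim\operatorname{Hom}(P,P/C)$ depends only on $\mathbb S$. Constancy of the orbit dimension on components forces the orbits to be closed, since boundary orbits have smaller dimension. So (F2) shows that
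$$\text{(C1)}\iff \dim\operatorname{End}\text{ is locally constant on }\mathbf{Mod}(\mathbb S).$$
The implications now follow from (F2), Theorem A(1)–(4) and Proposition 2.3. Proposition 2.2 provides the algebraic space under (C1). Conversely, a smooth morphism has locally constant fibre dimension. ∎

## 3. Universal families

The next result completes the proof of Theorem A.

**Theorem 3.1.** *Let $\mathcal C$ be a class with squarefree top $S_1\oplus\dots\oplus S_t$ and coarse moduli space $Y$.*

(a) *Every point of $Y$ has an open neighborhood carrying a universal family.*

(b) *Suppose $t=1$. Then $Y$ is fine if $H^2(Y,\mathcal K)=0$ for all coherent sheaves $\mathcal K$. It is also fine if $\operatorname{End}(M)=K$ for all $M\in\mathcal C$.*

*Proof.* Given an étale morphism $Z\to Y$, call a family over $Z$ a *model* if this morphism classifies it. Models exist étale locally, because $\pi$ is smooth and surjective. Any two are locally isomorphic by Lemma 2.1. We must find a model over $Y$ itself, after shrinking $Y$ in case (a).

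The top of a model $\Delta$ is a sum of line bundles $L_j=e_j(\Delta/J\Delta)$. An endomorphism $f$ acts on $L_j$ by a function $\lambda_j(f)$. A *$k$-frame* is a trivialization of $L_1,\dots,L_k$. Let $F_k$ be the étale sheaf on $Y$ associated to the isomorphism classes of $k$-framed models. Then $F_0$ is the one-point sheaf.

*Step 1: A section of $F_t$.* Suppose $\xi\in F_{k-1}(Y)$, and represent it locally by framed models. The functions $\lambda_k(f)$, for $f$ with $\lambda_j(f)=0$ for all $j<k$, form a coherent ideal. This ideal is compatible with isomorphisms and étale base change. So it descends to an ideal $\mathcal I\subseteq\mathcal O_Y$.

An automorphism preserving the $(k-1)$-frame acts on $L_k$ by a unit congruent to $1$ modulo $\mathcal I$. Conversely, let $a$ be such a unit. Locally there is an endomorphism $f$ with $\lambda_j(f)=1$ for $j<k$ and $\lambda_k(f)=a$. Replace $f$ by
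$$f+c(f-1)(f-a),\qquad c\in K.$$
This leaves $\lambda_1,\dots,\lambda_k$ unchanged. For general $c$ it makes all the $\lambda_j$ nonzero at a prescribed point, so we obtain an automorphism near that point.

It follows that the preimage of $\xi$ in $F_k$ is a torsor under $i_*\mathbb G_m$, where $i$ is the inclusion of the closed subscheme defined by $\mathcal I$. Such torsors correspond to line bundles on that subscheme, and are Zariski locally trivial. After shrinking $Y$ around a given point, we therefore obtain $\xi\in F_t(Y)$, with $Y$ affine. For $t=1$ no shrinking is needed, since $\mathcal I=\mathcal O_Y$.

*Step 2: Descent.* Choose an étale surjection $Y_1\to Y$, with $Y_1$ affine, and a $t$-framed model $\Delta$ over $Y_1$ representing $\xi$. The fibre powers $Y_j$ of $Y_1$ over $Y$ are affine, since $Y$ is separated. Hence this cover computes coherent cohomology.

The sheaf of framed automorphisms of $\Delta$ is $1+\mathcal N$, where $\mathcal N=\mathcal Hom(\Delta,J\Delta)$ is a nilpotent ideal. Conjugation by $1+\mathcal N$ is trivial on $\mathcal N^r/\mathcal N^{r+1}$. So these quotients descend to coherent sheaves $\mathcal K_r$ on $Y$. In each of our cases $H^2(Y,\mathcal K_r)=0$; in the last case of (b), this is because $\mathcal N=0$.

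The framed isomorphisms $p_1^*\Delta\to p_2^*\Delta$ over $Y_2$ form a torsor under a group filtered by coherent sheaves. As $Y_2$ is affine, the torsor has a section $\theta$.

Suppose the defect $\theta_{13}^{-1}\theta_{23}\theta_{12}$ lies in $1+\mathcal N^r$, as it does for $r=1$. Its class modulo $\mathcal N^{r+1}$ is a Čech $2$-cocycle with values in $\mathcal K_r$, hence a coboundary. Lift a bounding cochain to $\mathcal N^r$ over the affine variety $Y_2$, and correct $\theta$ by it. The new defect lies in $1+\mathcal N^{r+1}$. After finitely many steps $\theta$ is a descent datum, and $\Delta$ descends to a model over $Y$. ∎

## 4. Numerical criteria

### 4.A. Local modules

Fix ideals $I_l$ as in Theorem B, an indecomposable projective $P=\Lambda e$, and integers $d_l,n_l$. Let $\mathcal L$ consist of all modules $M$ with top $P/JP$ that satisfy (i) and
$$\dim M/I_lM=d_l,\qquad \dim\operatorname{End}(M/I_lM)=n_l\qquad(0\le l\le m).$$
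By (F3), condition (i) means $n_0=\dim e(M/I_0M)$. So all the conditions are locally closed, and $\mathcal L$ is a class.

**Proposition 4.1.** *The class $\mathcal L$ has a quasi-projective coarse moduli space.*

*Proof.* We use induction on $m$. If $m=0$, then by (F3) each $M\in\mathcal L$ is isomorphic to $P/C$ for a unique $C$. The assignment $M\mapsto C$ is a morphism to a Grassmannian, since generators can be chosen locally in families. Proposition 2.3 applies.

Let $m>0$, and put $I=I_{m-1}$. Since $IJ=0$, all radical endomorphisms of $P$ annihilate $IP$. The modules $M/IM$ lie in the analogous class over $\Lambda/I$, which has a quasi-projective moduli space $Y'$ by induction. We may assume $d_m>d_{m-1}$, as otherwise $\mathcal L$ is contained in that class. Let $Y$ be the algebraic space attached to $\mathcal L$ by Proposition 2.2. Reduction modulo $I$ defines $\rho:Y\to Y'$.

By Theorem 3.1, $Y'$ is covered by finitely many affine open sets $V$ carrying universal families of the form $(P/C'_y)_{y\in V}$. Put
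$$E_y=\{f\in\operatorname{End}(P)\mid f(C'_y)\subseteq C'_y\}.$$
These algebras have locally constant dimension $\dim\operatorname{Hom}(P,C'_y)+n_{m-1}$, so they form a vector bundle.

Every module in $\mathcal L$ lying over $y$ has the form $P/C$ with $C+IP=C'_y$. Put $D=C\cap IP$, and let
$$\varphi_C:C'_y\longrightarrow C'_y/C\cong IP/D$$
be the canonical map. It has kernel $C$ and restricts to the projection on $IP$. Define
$$\Phi(C)=(y,\ D,\ \varphi_CE_y).$$
The last entry is a *linear subspace* of $\operatorname{Hom}_K(C'_y,IP/D)$.

*The map $\Phi$ separates isomorphism classes.* Suppose $P/C\cong P/\tilde C$. Then both lie over the same $y$, and $\tilde C=u^{-1}(C)$ for some $u\in1+\operatorname{rad}\operatorname{End}(P)$. As $u$ fixes $IP$ pointwise, we have $u\in E_y$, $\tilde D=D$ and $\varphi_{\tilde C}=\varphi_Cu$. So $\Phi(C)=\Phi(\tilde C)$.

Conversely, if $\Phi(C)=\Phi(\tilde C)$, then $\varphi_{\tilde C}=\varphi_Cf$ for some $f\in E_y$. Restriction to $IP$ shows that $f$ is not radical. Hence $f$ is an automorphism, and $\tilde C=f^{-1}(C)$.

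*The map $\Phi$ is a morphism.* The kernel of $f\mapsto\varphi_Cf$ consists of the endomorphisms with $f(C'_y)\subseteq C$. These are radical, and every radical $f$ satisfies $f(C'_y)=f(C)$. So the kernel is the space of radical endomorphisms preserving $C$. Its dimension is $\dim\operatorname{Hom}(P,C)+n_m-1$, which is locally constant in families. Thus $\dim\varphi_CE_y$ is locally constant as well.

Given a family in $\mathcal L$ over $V$, Lemma 2.1(b) identifies its reduction modulo $I$ locally with a pullback of $(P/C'_y)$. Therefore $C$ can locally be chosen to vary regularly. Hence $\Phi$ defines a separating morphism to a finite union $\mathbb G_V$ of Grassmann bundles over $V\times\operatorname{Gr}(IP)$.

By Proposition 2.3, $\rho^{-1}(V)$ is a variety, quasi-affine over $\mathbb G_V$. So $\rho$ is separated, and $Y$ is a variety.

*Quasi-projectivity.* On $\rho^{-1}(V)$, consider the pullback of the relative Plücker bundle, with fibres $\det(\varphi_CE_y)^*$. Two choices of universal family are locally related by a regular map $u$ with values in $1+\operatorname{rad}\operatorname{End}(P)$. Composition with $u(y)$ identifies the corresponding line bundles.

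Two choices of $u(y)$ differ by a unipotent element of $E_y$, which acts on $\varphi_CE_y$ with determinant $1$. The identifications are therefore canonical, and the bundles glue to a line bundle $A$ on $Y$.

The subspace $D$ defines a global morphism $Y\to\operatorname{Gr}(IP)$. Let $B$ be the pullback of the Plücker bundle along it. For large $n$, the restriction of $A\otimes B^n$ to each $\rho^{-1}(V)$ is the pullback of an ample bundle along a quasi-affine map, hence ample. Thus $\rho$ is quasi-projective, and so is $Y$. ∎

### 4.B. Direct sums of local modules

*Proof of Theorem B.* Let $t$ be the length of the common top. Let $Z$ be the disjoint union of the moduli spaces of the finitely many classes $\mathcal L$ of dimension at most $d$. Its symmetric power $Z^t/\mathfrak S_t$ is quasi-projective.

Send $M=M_1\oplus\dots\oplus M_t$ to the unordered tuple of its local summands. These summands satisfy (i): a proper top-stable degeneration of a summand of $M/I_0M$ would give one of $M/I_0M$, by the Krull–Schmidt theorem. The same theorem shows that our map $W\to Z^t/\mathfrak S_t$ separates isomorphism classes. By Proposition 2.3, it suffices to show that it is a morphism.

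Let $\Delta$ be the tautological family, and let $\Delta_x=\bigoplus M_r$. By Lemma 2.1, there is an endomorphism of $\Delta$ near $x$ that acts on the $M_r$ by distinct scalars. On an étale neighborhood of $x$, its characteristic polynomial splits into corresponding pairwise coprime factors. This gives a decomposition $\Delta=\bigoplus\Delta^r$ with $\Delta^r_x=M_r$. Multiplicities in the top are upper semicontinuous, so the fibres of $\Delta^r$ near $x$ have the same top as $M_r$.

The functions $\dim\Delta^r_z/I_l\Delta^r_z$ are upper semicontinuous, and their sum over $r$ is locally constant. Hence each is locally constant, and the quotients $\Delta^r/I_l\Delta^r$ are families. The same argument now applies to the functions
$$\dim\operatorname{Hom}(\Delta^r_z/I_l\Delta^r_z,\ \Delta^s_z/I_l\Delta^s_z).$$
So, near $x$, each $\Delta^r$ is a family in one of the classes $\mathcal L$.

Our map is therefore a morphism on an étale cover of $W$. The two pullbacks to the overlaps agree on points, and the overlaps are reduced. Hence the morphism descends. ∎

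### 4.C. Radical layerings

**Proposition 4.2.** *If* (C1) *holds for all truncations of $\mathbb S$, then every module $M$ with layering $\mathbb S$ is a direct sum of local modules.*

*Proof.* We use induction on the last index $l$ with $\mathbb S_l\neq0$. The case $l=0$ is trivial. For $l>0$, pass to a factor algebra so that $J^{l+1}=0$. By induction,
$$M/J^lM=\bigoplus_{r=1}^tP_r/C_r$$
with $P_r$ indecomposable projective. Put $P=\bigoplus P_r$ and $N=J^lM$.

Call a homomorphism $\varphi:\bigoplus C_r\to N$ *admissible* if $\varphi(J^lP)=N$, and write $M(\varphi)=P/\ker\varphi$. We use the same terms for maps defined on a single $C_r$. Every $M(\varphi)$ with $\varphi$ admissible has layering $\mathbb S$, and $M$ is of this form. The admissible maps form an open subset of a vector space. So $\dim\operatorname{End}M(\varphi)$ is constant, by (C1).

Choose $\varphi$ with $M\cong M(\varphi)$. Choose a decomposition $N=\bigoplus N_r$ with
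$$N_1\oplus\dots\oplus N_r=\varphi(J^lP_1\oplus\dots\oplus J^lP_r)\quad\text{for all }r.$$
Write maps as matrices with entries $C_s\to N_r$. The diagonal entries of $\varphi$ are admissible, and its restriction to $J^lP$ is upper triangular. We need two observations.

**(α)** *If a matrix $\chi$ is triangular with admissible diagonal entries, then $M(\chi)\cong\bigoplus M(\chi_{rr})$.*

Indeed, conjugating by a suitable one-parameter group of diagonal scalar matrices degenerates $M(\chi)$ to this direct sum. A proper degeneration would increase $\dim\operatorname{End}$.

**(β)** *Let $r\neq s$, and let $\chi_r:C_r\to N_r$ and $\chi_s:C_s\to N_s$ be admissible. Then every $\psi:C_s\to N_r$ has the form*
$$\psi=g\chi_s-\chi_rf,$$
*with $g:N_s\to N_r$, $f:P_s\to P_r$ and $f(C_s)\subseteq C_r$.*

The matrix $\left(\begin{smallmatrix}\chi_r&\psi\\0&\chi_s\end{smallmatrix}\right)$ defines an extension of $M(\chi_s)$ by $M(\chi_r)$. Complete it with the other diagonal entries of $\varphi$, and apply (α) and Krull–Schmidt cancellation. The middle term is then isomorphic to the sum of the ends. Counting dimensions of $\operatorname{Hom}(M(\chi_s),-)$ shows that the extension splits.

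A splitting lifts to a map $(f,\mathrm{id}):P_s\to P_r\oplus P_s$. For $c\in\ker\chi_s$ we get $f(c)\in C_r$ and $\chi_rf(c)+\psi(c)=0$. Since $C_s=\ker\chi_s+J^lP_s$, it follows that $f(C_s)\subseteq C_r$. Moreover $\chi_rf+\psi$ factors through $\chi_s$. This proves (β).

*Step 1: Diagonalizing on $J^lP$.* For $r<s$, write $\varphi_{rs}=g\varphi_{ss}-\varphi_{rr}f$. Replace $\varphi$ by $(1-g)\varphi(1+f)$, where $f$ and $g$ are extended by zero. This does not change the isomorphism type of $M(\varphi)$.

The new $(r,s)$ entry is $-g\varphi_{sr}f$, which vanishes on $J^lP_s$. On $J^lP$, the only other entries affected are those in positions $(r,j)$ with $j>s$ and $(i,s)$ with $i<r$. Proceeding by increasing $s-r$, we make all off-diagonal entries vanish on $J^lP$.

*Step 2: Triangularizing.* Renumber so that $\dim P_r/C_r+\dim N_r$ is non-increasing in $r$. We claim that, for $r<s$, every $\psi:C_s\to N_r$ vanishing on $J^lP_s$ has the form
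$$\psi=\varphi_{rr}f,\qquad f(P_s)\subseteq JP_r,\quad f(C_s)\subseteq C_r.$$

Write $\psi=g\varphi_{ss}-\varphi_{rr}f$ by (β). If $f$ is not surjective, it annihilates $J^lP_s$. Restriction to $J^lP_s$ then gives $g=0$, and we are done.

If $f$ is surjective, it is an isomorphism, and restriction to $J^lP_s$ shows that $g$ is surjective. Our numbering forces $f(C_s)=C_r$ and $g$ bijective. Use $f$ and $g$ to identify $(P_s,C_s,N_s)$ with $(P_r,C_r,N_r)$. Apply (β) again, now with $\chi_r=\chi_s=\varphi_{rr}$. This gives
$$\psi=g'\varphi_{rr}-\varphi_{rr}(c+f'),$$
with $c\in K$ and $f'$ radical. Restriction to $J^lP_r$ gives $g'=c$. Hence $\psi=-\varphi_{rr}f'$, proving the claim.

For $r=1,2,\dots$ in turn, write $\varphi_{rs}=\varphi_{rr}f_s$ for $s>r$, and replace $\varphi$ by $\varphi(1-\sum_{s>r}f_s)$. This clears row $r$ to the right of the diagonal. It changes neither the earlier rows nor the restriction to $J^lP$. The resulting matrix is lower triangular with admissible diagonal, so (α) finishes the proof. ∎

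*Proof of Theorem C(b).* Suppose (C1) holds for all truncations. By Proposition 4.2, the modules in question are direct sums of local modules. The quotients $M/J^{l+1}M$ form a family with truncated layering, so their endomorphism rings have locally constant dimension. Theorem B applies with $I_l=J^{l+1}$, to $\mathbb S$ and to each truncation. The converse follows from part (a). ∎

## 5. Two counterexamples

The following examples prove Theorem C(c). The characteristic of $K$ is arbitrary.

**Example 5.1: (C1) does not imply (C2).** Consider the following noncommutative polynomials of degree at most $2$ in the letters $w,a,b_1,b_2,c,h$:
$$\begin{gathered}cw-wc,\qquad ca-ac,\qquad aw+wa-w-c^2,\qquad h(2a-1)-1,\\ wb_1,\qquad wb_2,\qquad b_1b_2-b_2b_1-cw.\end{gathered}\tag{$*$}$$

Let $Q$ have vertices $0,\dots,6$, a loop $\omega$ at $0$, and arrows $\beta_i:i-1\to i$ for $1\le i\le6$. For each of the six letters $g$, add arrows $g':0\to3$ and $g'':3\to6$. Put $\beta'=\beta_3\beta_2\beta_1$ and $\beta''=\beta_6\beta_5\beta_4$. Define $\Lambda$ by the relations
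$$\omega^2,\qquad \beta''w'-\beta''\beta'\omega,\qquad g''\beta'-\beta''g'\quad(\text{all letters }g),$$
together with those obtained from $(*)$ by replacing the monomials $g_1g_2$, $g$, $1$ with $g_1''g_2'$, $\beta''g'$, $\beta''\beta'$, respectively. These generate an admissible ideal. Take
$$\mathbb S=(S_0,\ S_0\oplus S_1,\ S_1\oplus S_2,\ \dots,\ S_5\oplus S_6,\ S_6).$$

*The modules.* Let $M$ have layering $\mathbb S$ and generator $x=e_0x$. The only nonzero paths from $0$ to $i$ of length at least $i$ are $\beta_i\cdots\beta_1\omega$ and $\beta_i\cdots\beta_1$. Applied to $x$, they therefore give a basis of $e_iM$.

In these bases the $\beta_i$ are identity matrices. The arrows $g'$ and $g''$ act by the same matrix, again denoted $g$. Both $\omega$ and $w$ act by $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and the matrices satisfy $(*)$. Conversely, each such solution of $(*)$ defines a module with layering $\mathbb S$.

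The first equation gives $c=c_0+c_1w$. Suppose that $a$ commutes with $w$, say $a=a_0+a_1w$. The third equation then gives $c_0=0$ and $2a_0=1$. So $2a-1$ is nilpotent, contrary to the fourth equation. Hence only scalars commute with both $a$ and $w$, and $c$ is a scalar.

Using $aw+wa=(\operatorname{tr}a)w+a_{21}\cdot1$, we find that the solutions are
$$b_j=\begin{pmatrix}p_j&q_j\\0&0\end{pmatrix},\qquad c=\delta:=p_1q_2-p_2q_1,\qquad a=\begin{pmatrix}y&z\\\delta^2&1-y\end{pmatrix},\qquad h=(2a-1)^{-1}.$$
With $p=(p_1,p_2)$ and $q=(q_1,q_2)$, they are parametrized by
$$X=\{(p,q,y,z)\in\mathbb A^6\mid(1-2y)^2+4\delta^2z\neq0\}.$$

A homomorphism between two of these modules is a single matrix intertwining all the letters. Thus every endomorphism ring is $K$, and (C1) holds. The isomorphism classes are the orbits under conjugation by the matrices $1+sw$, that is, under the $\mathbb G_a$-action
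$$s.(p,q,y,z)=\bigl(p,\ q-sp,\ y+s\delta^2,\ z+s(1-2y-s\delta^2)\bigr).$$
This formula defines an action on all of $\mathbb A^6$.

*The isomorphism relation is closed.* Generators can be chosen locally in families, so it suffices to show that $\mathbb G_a\times X\to X\times X$ is proper. Let $\mathcal O$ be a discrete valuation ring. Suppose that $\xi$ and $s.\xi$ lie in $X(\mathcal O)$, while $s\notin\mathcal O$.

Then $sp$ is integral, hence so is $s\delta$. Therefore $\delta$ and $s\delta^2$ lie in the maximal ideal. By the definition of $X$, the element $1-2y$ is a unit. So $s(1-2y-s\delta^2)\notin\mathcal O$, a contradiction.

*No morphism to a scheme separates the orbits.* Suppose that $f:X\to Z$ is constant on orbits and separates them. For $2y\neq1$, put $\gamma(y)=(0,0,y,0)\in X$. The points $\gamma(y)$ and $\gamma(1-y)$ lie in different orbits. Choose an affine open subset of $Z$ meeting the image of $f\gamma$. For general $y$, it contains the images of both points.

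Hence some invariant rational function on $\mathbb A^6$ is regular at both points and takes different values there. Write it in lowest terms. The numerator and denominator are invariant, since $\mathbb G_a$ is connected and has no nontrivial characters. The denominator vanishes at neither point. So some invariant polynomial $F_0$ separates the two points.

Let $\mathrm{SL}_2$ act simultaneously on the vectors $p$ and $q$. This action commutes with $\mathbb G_a$ and fixes our two points. The translates of $F_0$ span a finite dimensional $\mathrm{SL}_2$-module $V$ of $\mathbb G_a$-invariants. The evaluation map $\mathbb A^6\to V^*$ sends our points to distinct fixed points.

Invariants of a reductive group separate disjoint closed stable subsets of an affine variety, in any characteristic [10, Appendix to Chapter 1]. We thus obtain a polynomial $F$, invariant under both groups, that separates $\gamma(y)$ from $\gamma(1-y)$.

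However, at any point with $\delta\neq0$, the element $s=(1-2y)/\delta^2$ carries $(p,q,y,z)$ to $(p,q-sp,1-y,z)$. An element of $\mathrm{SL}_2$ carries the pair $(p,q-sp)$ back to $(p,q)$. By density,
$$F(p,q,y,z)=F(p,q,1-y,z)$$
identically. This is a contradiction.

So (C2) and (C4) fail, and would still fail if non-separated schemes were admitted as moduli spaces. The quotient of Proposition 2.2 is a separated algebraic space that is not a scheme. ∎

**Example 5.2: (C2) does not imply (C3).** Let $Q$ have vertices $1,2$, three loops $\omega_i$ at $1$, and three arrows $\alpha_i:1\to2$. Define $\Lambda$ by the relations
$$\omega_i\omega_j,\qquad\alpha_i\omega_i,\qquad\alpha_i\omega_j+\alpha_j\omega_i\qquad(1\le i,j\le3).$$
Take $\mathbb S=(S_1,S_1^3,S_2)$.

A module with this layering has a basis $x,\omega_1x,\omega_2x,\omega_3x,v$, where $x=e_1x$ is a generator and $v$ spans $e_2M$. Its structure is given by
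$$\alpha_ix=b_iv,\qquad\alpha_i\omega_jx=\sum_k\epsilon_{ijk}a_kv,$$
where $\epsilon_{ijk}$ is the alternating symbol, $a\in K^3\setminus\{0\}$ and $b\in K^3$. All such pairs $(a,b)$ occur.

Changing $x$ and $v$ replaces $(a,b)$ by $(\kappa a,\kappa b+u\times a)$, with arbitrary $\kappa\in K^*$ and $u\in K^3$. The vectors $u\times a$ are exactly those orthogonal to $a$. So the point $[a,\,a\cdot b]$ is a complete isomorphism invariant, with values in
$$Y=\bigl((K^3\setminus\{0\})\times K\bigr)/K^*,\qquad\kappa.(a,c)=(\kappa a,\kappa^2c).$$
This variety is the total space of $\mathcal O_{\mathbb P^2}(2)$.

The invariant is a morphism, since $x$ and $v$ can be chosen locally in families. By Theorem A, a coarse moduli space exists. It equals $Y$: over the chart $a_i=1$, taking $b$ to be $c$ times the $i$-th unit vector gives a family, and its classifying map is a local inverse. All modules $M/J^2M$ are isomorphic, so the hypotheses of Theorems B and C(b) hold as well.

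Suppose that $Y$ carries a universal family. Pull it back along the map $a\mapsto[a,1]$ to a family $\Delta$ over $Z=\mathbb A^3\setminus\{0\}$. We have $\operatorname{Pic}Z=0$ and $H^1(Z,\mathcal O_Z)=0$, and every regular function on $Z$ extends to $\mathbb A^3$.

The line bundles $\Delta/J\Delta$ and $e_2\Delta$ are trivial. The loops identify $e_1J\Delta$ with $(\Delta/J\Delta)^3\cong\mathcal O_Z^3$. So a trivialization of the top lifts to a global section of $e_1\Delta$. Thus $x$ and $v$ can be chosen globally.

We obtain polynomial maps $a',b':\mathbb A^3\to K^3$ with $[a',\,a'\cdot b']=[a,1]$ on $Z$. This means that $a'=\kappa a$ and $a'\cdot b'=\kappa^2$ for a nowhere vanishing regular function $\kappa$ on $Z$. Such a function is constant. Therefore
$$a\cdot b'(a)=\kappa\neq0$$
on all of $\mathbb A^3$, which is impossible at $a=0$. Hence no fine moduli space exists. ∎

## References

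1. G. Bérczi, B. Doran, T. Hawes, F. Kirwan, *Geometric invariant theory for graded unipotent groups and applications*, J. Topology 11 (2018), 826–855.
2. K. Bongartz, B. Huisgen-Zimmermann, *Varieties of uniserial representations IV. Kinship to geometric quotients*, Trans. Amer. Math. Soc. 353 (2001); arXiv:1407.2296.
3. G. Cooper, L. Modin, *Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups*, arXiv:2610.38837.
4. H. Derksen, B. Huisgen-Zimmermann, J. Weyman, *Top-stable degenerations of finite dimensional representations II*, Adv. Math. 259 (2014); arXiv:1407.2691.
5. J. K. Deveney, D. R. Finston, *A proper $\mathbf G_a$ action on $\mathbf C^5$ which is not locally trivial*, Proc. Amer. Math. Soc. 123 (1995), 651–655.
6. G.-M. Greuel, G. Pfister, *Geometric quotients of unipotent group actions*, Proc. London Math. Soc. 67 (1993), 75–105.
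7. B. Huisgen-Zimmermann, *Classifying representations by way of Grassmannians*, Trans. Amer. Math. Soc. 359 (2007); arXiv:1407.2664.
8. A. D. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. Oxford 45 (1994), 515–530.
9. L. Modin, *Moduli spaces for $\Theta$-strata and non-reductive quotients*, arXiv:2505.22812.
10. D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.
11. M. Reineke, S. Schröer, *Brauer groups for quiver moduli*, Algebr. Geom. 4 (2017), 452–471.
12. The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.
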